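\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\IZ}{\mathbb{I}^{\mathrm{Z}}}
\newcommand{\ICF}{\mathcal{I}_{\mathrm{CF}}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
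\newcommand{\sfw}{\mathsf{w}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\fps}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\GRT}{GRT}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{A short proof of Seki's theorem on Zhao's conjectural basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Seki's basis theorem for formal multiple zeta values, which implies that finite multiple zeta values of positive weight are spanned by those with indices $(k_1,\dots,k_r,2,1)$, $k_i\in\{2,3\}$.
After a change of alphabet, an associator becomes a series $X$ in two letters, the Ihara product becomes substitution, the symmetric values become the coefficients of $X^2$, and Zagier's formula becomes a commutator.
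The theorem then follows from the Leibniz rule and a comparison of leading words modulo $2$.
No motives are used.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
By an \emph{index} we mean a tuple $\bk=(k_1,\dots,k_r)$ of positive integers with $r\geq0$.
It has \emph{weight} $|\bk|\coloneqq k_1+\cdots+k_r$ and \emph{depth} $\dep(\bk)\coloneqq r$.
A \emph{Zhao index} is an index $(k_1,\dots,k_r,2,1)$ with $r\geq0$ and all $k_i\in\{2,3\}$.
For $k\geq1$, let $\IZ_k$ be the set of Zhao indices of weight $k$, and put $\IZ_0\coloneqq\{\varnothing\}$.
The \emph{multiple zeta values} and their truncations are
\[
\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\quad(k_r\geq2),\qquad
\zeta_{<p}(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r<p}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Letting $p$ run over the primes, one obtains the \emph{finite multiple zeta value}
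\[
\zeta_{\calA}(\bk)\coloneqq(\zeta_{<p}(\bk)\bmod p)_p\in\calA\coloneqq\Bigl(\prod_p\bbZ/p\bbZ\Bigr)\Big/\Bigl(\bigoplus_p\bbZ/p\bbZ\Bigr).
\]
All zeta values of the empty index are $1$.
Brown \cite{Brown2012} showed that the $\bbQ$-span $\calZ_k$ of the multiple zeta values of weight $k$ is generated by those whose entries are $2$ or $3$.
The number $d_k$ of these generators is given by $\sum_kd_kq^k=(1-q^2-q^3)^{-1}$.
For finite values, Zhao made the following prediction.

\begin{conjecture}[Zhao \cite{Zhao}]
For $k\geq3$, the values $\zeta_{\calA}(\bk)$ with $\bk\in\IZ_k$ form a basis of the $\bbQ$-span of the finite multiple zeta values of weight $k$.
\end{conjecture}

Seki recently settled the spanning assertion.
The purpose of this paper is to simplify the proof.

\begin{maintheorem}[Seki {\cite[Theorem~A]{Seki}}]\label{thm:A}
If $\bk$ has weight $k\geq1$, then $\zeta_{\calA}(\bk)$ lies in the $\bbQ$-span of the values $\zeta_{\calA}(\bl)$ with $\bl\in\IZ_k$.
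\end{maintheorem}

There is a real counterpart.
Put $\calH\coloneqq\bbQ\langle e_0,e_1\rangle$, $\calH^0\coloneqq\bbQ+e_1\calH e_0$ and $\sfw(\bk)\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$.
Let $\reg\colon\calH\to\calH^0$ be the homomorphism for the shuffle product $\sh$ that fixes $\calH^0$ and kills $e_0$ and $e_1$.
Composing it with $\sfw(\bk)\mapsto\zeta(\bk)$ extends $\zeta$ to all indices, and we denote the extension by $\zeta$ as well.
Set
\begin{equation}\label{eq:sym}
\zeta^{\sh}_{\calS}(\bk)\coloneqq\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1}).
\end{equation}
Its class modulo $\zeta(2)$ in the algebra $\sum_k\calZ_k$ is the \emph{symmetric multiple zeta value}.

\begin{maintheorem}[Seki {\cite[Theorems~B and C]{Seki}}]\label{thm:B}
The numbers $\zeta(2)^n\zeta^{\sh}_{\calS}(\bk)$ with $0\leq n\leq k/2$ and $\bk\in\IZ_{k-2n}$ span $\calZ_k$.
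In particular, the symmetric multiple zeta values with indices in $\IZ_k$ span all those of weight $k$.
\end{maintheorem}

As reported in \cite[Section~1.1]{SekiRefined}, Bachmann independently obtained spanning theorems for a slightly different family of indices, by applying Brown's motivic method.

\subsection{The basis theorem for formal multiple zeta values}
Let $\ICF$ be the homogeneous ideal of $(\calH^0,\sh)$ spanned by the confluence relations of Hirose and Sato \cite[Definition~22]{HiroseSato2019}.
In the graded algebra $\calZ^{\cf}=\bigoplus_k\calZ^{\cf}_k\coloneqq\calH^0/\ICF$, let $\zeta^{\cf}(\bk)$ be the class of $(-1)^{\dep(\bk)}\reg(\sfw(\bk))$.
Define $\zeta^{\cf}_{\calS}(\bk)$ by the right-hand side of \eqref{eq:sym} with $\zeta^{\cf}$ in place of $\zeta$.
We use the ideal $\ICF$ only through Theorem~\ref{thm:Furusho} and the following bound.

\begin{theorem}[Hirose {\cite[Theorem~4]{Hirose}}]\label{thm:Hirose}
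We have $\dim_{\bbQ}\calZ^{\cf}_k\leq d_k$ for every $k\geq0$.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:B} are specializations of the main theorem of \cite{Seki}.

\begin{maintheorem}[Seki {\cite[Theorem~F]{Seki}}]\label{thm:C}
For every $k\geq0$, the elements
\[
\zeta^{\cf}(2)^n\zeta^{\cf}_{\calS}(\bk)\qquad(0\leq n\leq k/2,\ \bk\in\IZ_{k-2n})
\]
form a $\bbQ$-basis of $\calZ^{\cf}_k$.
\end{maintheorem}

There are $d_k$ such elements, so the task is to prove that they are linearly independent.
Seki does this by evaluating them at Ihara products of rescaled associators, and we keep this strategy.
The evaluation in \cite{Seki} proceeds coefficient by coefficient.
It requires a subword formula for the Ihara product, inequalities for block degrees, an inductive determination of coefficients of Deligne's associator, a recursion for the entries of a matrix, and several inductions on that recursion.

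We replace these steps by three observations.
Encode a word in $e_0,e_1$ by writing $x$ wherever the letter changes and $t$ wherever it repeats, and let $X_\Phi(x,t)$ be the code of $e_1\Phi e_0$.
\begin{enumerate}
\item The Ihara product is substitution: $X_{F\circ G}=X_G(X_F,t)$.
The symmetric values of $\Phi$ are, up to sign, coefficients of $X_\Phi^2$ (Lemma~\ref{lem:code}).
\item Zagier's formula says that, to first order in $t$, the series $X_{\Phi_{\KZ}}$ is conjugate to $\sin(\pi x)/\pi$ (Proposition~\ref{prop:commutator}).
The required part of Deligne's associator is found by cancelling the sine.
\item The weight $3$ operator, which is the one that needs special care modulo $2$, has an even part that is an inner derivation once words containing $tt$ are discarded.
It therefore has a closed formula (Lemma~\ref{lem:action}).
\end{enumerate}

The first two observations reduce Theorem~\ref{thm:C} to a statement about the free algebra $\bbQ\langle x,t\rangle$.
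For $l\geq1$, put
\[
\varphi_l^+\coloneqq\frac{4^l}{2l}\sum_{j\text{ even}}\binom{2l}{j}x^jtx^{2l-j},\qquad
\varphi_l^-\coloneqq\frac{4^l-1}{2l}\sum_{j\text{ odd}}\binom{2l}{j}x^jtx^{2l-j},
\]
where $0\leq j\leq2l$.
Let $D_l^{\pm}$ be the derivation with $D_l^{\pm}(x)=[x,\varphi_l^{\pm}]=x\varphi_l^{\pm}-\varphi_l^{\pm}x$ and $D_l^{\pm}(t)=0$, and let $D_l\coloneqq D_l^++D_l^-$.
Set
\[
\wa\coloneqq x^2,\qquad\wb\coloneqq x^2t,\qquad\wc\coloneqq xtx.
\]
A \emph{Zhao word} is a word $h\wc$, where $h$ is a monomial in $\wa,\wb$ that ends in $\wa$.
Let $\pr$ be the linear map that fixes the Zhao words and kills all other words.

\begin{maintheorem}\label{thm:D}
Let $r\geq1$.
Every Zhao word of degree $r$ in $t$ is a $\bbQ$-linear combination of the polynomials $\pr(D_{l_r}\cdots D_{l_1}(x^2))$ with $l_1,\dots,l_r\geq1$.
\end{maintheorem}

This is equivalent to the invertibility of Seki's matrices \cite[Theorem~G]{Seki}.
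The idea of proving such a statement by triangularity modulo $2$ is Brown's \cite{Brown2012}; see Willwacher \cite{Willwacher} for a version without motives.
The powers of $2$ that must be removed for Zhao indices, and the matching of rows with columns, were found by Seki.
Our encoding is Charlton's block decomposition \cite{Charlton} written multiplicatively, and the substitution rule is a dual form of Goncharov's coproduct \cite{Goncharov}.
Generating series in block notation were used by Hirose and Sato \cite{HiroseSatoBlock}.
The closest precursor of our formulas is the work of Keilthy \cite{Keilthy}, where the polynomials $\varphi_l^++\varphi_l^-$ and the linearized Ihara action appear in commuting block variables.

Our proof of Theorem~\ref{thm:C} quotes four results, due to Hirose, Drinfel'd, Furusho and Zagier.
All four are also used in \cite{Seki}, and we use no result proved in that paper.
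The passage from Theorem~\ref{thm:C} to Theorems~\ref{thm:A} and~\ref{thm:B} is Seki's, and is included for completeness.

\section{The Ihara product as a substitution}
After recalling what we need about associators, we rewrite them in the letters $x$ and $t$.
The derivations $D_l$ then come out of Zagier's formula.

\subsection{Associators}
Let $K\supset\bbQ$ be a field.
We write $[w]F$ for the coefficient of a word $w$ in a series $F$, and $|w|$ and $\overleftarrow{w}$ for the length and the reversal of $w$.
For $F,G\in K\fps{e_0,e_1}$, where $F$ has constant term $1$, and for $v\in K$, put
\[
F\circ G\coloneqq F\cdot G(e_0,F^{-1}e_1F),\qquad F^{(v)}\coloneqq F(ve_0,ve_1).
\]
The operation $\circ$ is the \emph{Ihara product}.
Let $M_\mu(K)$ be the set of associators with parameter $\mu\in K$, that is, of group-like solutions of Drinfel'd's duality, hexagon and pentagon equations.
We have $M_{-\mu}(K)=M_\mu(K)$, and $\Phi\in M_\mu(K)$ implies $\Phi^{(v)}\in M_{v\mu}(K)$.
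An associator $\Phi$ has no linear terms, and it has no quadratic terms if $\mu=0$.
Duality and the antipode formula for group-like series read
\begin{equation}\label{eq:inverse}
\Phi^{-1}=\Phi(e_1,e_0),\qquad[w]\Phi^{-1}=(-1)^{|w|}[\overleftarrow{w}]\Phi.
\end{equation}

\begin{theorem}[Drinfel'd {\cite[Sections~2 and 5]{Drinfeld}}]\label{thm:Drinfeld}
Under $\circ$, the set $\GRT_1(K)\coloneqq M_0(K)$ is a group, and it acts transitively from the left on each $M_\mu(K)$.
The KZ associator $\Phi_{\KZ}$ belongs to $M_{2\pi i}(\bbC)$.
\end{theorem}

Here $\Phi_{\KZ}$ is normalized as usual, so that $[\overleftarrow{\sfw(\bk)}]\Phi_{\KZ}=(-1)^{\dep(\bk)}\zeta(\bk)$.

\begin{theorem}[Furusho {\cite[Theorem~1]{Furusho}}]\label{thm:Furusho}
Every $\Phi\in M_\mu(K)$ satisfies the confluence relations.
That is, there is a $\bbQ$-algebra homomorphism $\langle\cdot,\Phi\rangle\colon\calZ^{\cf}\to K$ with
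$\langle\zeta^{\cf}(\bk),\Phi\rangle=(-1)^{\dep(\bk)}[\overleftarrow{\sfw(\bk)}]\Phi$ for all $\bk$.
\end{theorem}

Furusho works over $\bbQ$, which suffices.
Indeed, $\Phi=G\circ\Phi_0^{(\mu)}$ for some $G\in\GRT_1(K)$ and a fixed $\Phi_0\in M_1(\bbQ)$, and the rational pairs $(G,\mu)$ are Zariski dense because $\GRT_1$ is prounipotent \cite[Section~5]{Drinfeld}.

\subsection{A change of alphabet}
For letters $u_0,\dots,u_n\in\{e_0,e_1\}$, define
\[
\code(u_0u_1\cdots u_n)\coloneqq z_1\cdots z_n,\qquad
z_i\coloneqq\begin{cases}x&\text{if }u_{i-1}\neq u_i,\\t&\text{if }u_{i-1}=u_i,\end{cases}
\]
and extend this linearly to series without constant term.
A word is determined by its first letter and its code.
Exchanging $e_0$ and $e_1$ does not change the code, and for a letter $u$ we have
\begin{equation}\label{eq:mult}
\code(FuG)=\code(Fu)\code(uG).
\end{equation}
Put $X_F\coloneqq\code(e_1Fe_0)\in K\fps{x,t}$.
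Every word in $X_F$ has odd degree in $x$.

For an index $\bk$, put $\code(\bk)\coloneqq\code(e_0\sfw(\bk)e_1e_0)$.
The words $e_0e_1e_0$, $e_0e_1e_0e_0$ and $e_0e_1e_1e_0$ have codes $\wa$, $\wb$ and $\wc$.
So the code of a Zhao index is obtained by replacing its entries $2,3,1$ with $\wa,\wb,\wc$, and Zhao indices correspond bijectively to Zhao words.

\begin{lemma}\label{lem:code}
For an associator $\Phi$, a series $G$ and an index $\bk$, we have
\begin{gather}
X_{\Phi\circ G}=X_G(X_\Phi,t),\label{eq:subst}\\
\langle\zeta^{\cf}_{\calS}(\bk),\Phi\rangle=(-1)^{|\bk|+\dep(\bk)}\,[\code(\bk)]X_\Phi^2.\label{eq:square}
\end{gather}
\end{lemma}
\begin{proof}
By duality, both $e_1\Phi e_0$ and $e_0\Phi^{-1}e_1$ have code $X_\Phi$.
If $G$ is a word, then $e_1(\Phi\circ G)e_0$ is obtained from $e_1Ge_0$ by inserting $\Phi$ in the middle of every $e_1e_0$ and $\Phi^{-1}$ in the middle of every $e_0e_1$.
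By \eqref{eq:mult}, this replaces each $x$ in the code by $X_\Phi$ and leaves each $t$ alone.
Linearity in $G$ gives \eqref{eq:subst}.

By \eqref{eq:mult} again, $X_\Phi^2=\code(e_0\Phi^{-1}e_1\Phi e_0)$.
Hence
\[
[\code(\bk)]X_\Phi^2=[\sfw(\bk)e_1](\Phi^{-1}e_1\Phi)
=\sum_{i=0}^r[\sfw(k_1,\dots,k_i)]\Phi^{-1}\cdot[\overleftarrow{\sfw(k_r,\dots,k_{i+1})}]\Phi.
\]
The antipode formula and \eqref{eq:sym} now give \eqref{eq:square}.
(This last step is well known; see \cite{Jarossay2014}.)
\end{proof}

\subsection{Zagier's formula as a commutator}
We write $\{2\}^n$ for $n$ consecutive entries $2$.

\begin{theorem}[Zagier \cite{Zagier}]\label{thm:Zagier}
For $a,b\geq0$ and $n=a+b+1$,
\[
\zeta(\{2\}^a,3,\{2\}^b)=2\sum_{l=1}^{n}(-1)^l\left(\binom{2l}{2a+2}-(1-4^{-l})\binom{2l}{2b+1}\right)\zeta(\{2\}^{n-l})\zeta(2l+1).
\]
\end{theorem}

Let $J^n\subset\bbC\fps{x,t}$ be the ideal of series whose words all have degree at least $n$ in $t$.
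Put $\gamma_l\coloneqq4^{1-l}l\,\zeta(2l+1)\neq0$ and
\[
S(x)\coloneqq\sum_{n\geq0}(-1)^n\zeta(\{2\}^n)x^{2n+1}=\frac{\sin\pi x}{\pi},\qquad
\Theta^{\pm}\coloneqq\sum_{l\geq1}\gamma_l\varphi_l^{\pm},\qquad\Theta\coloneqq\Theta^++\Theta^-.
\]

\begin{proposition}\label{prop:commutator}
We have $X_{\Phi_{\KZ}}\equiv S(x)+[S(x),\Theta]\pmod{J^2}$.
\end{proposition}
\begin{proof}
The word $e_1\overleftarrow{\sfw(\bk)}e_0$ has code $x^{2n+1}$ for $\bk=(\{2\}^n)$, and code $x^{2b+1}tx^{2a+2}$ for $\bk=(\{2\}^a,3,\{2\}^b)$.
In particular, the part of $X_{\Phi_{\KZ}}$ of degree $0$ in $t$ is $S(x)$.
In degree $1$, identify $x^itx^j$ with $y^iz^j$, where $y$ and $z$ commute.
We must show that the part $X_1(y,z)$ of this degree equals $(S(y)-S(z))\Theta(y,z)$.

By \eqref{eq:inverse}, reversing a word of odd length and exchanging its letters changes the sign of its coefficient in $\Phi_{\KZ}$.
Thus $X_1(z,y)=-X_1(y,z)$.
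Both sides of the desired identity are therefore antisymmetric and of odd total degree, and it is enough to compare their parts that are odd in $y$.
On the right, this part is $S(y)\Theta^+(y,z)-S(z)\Theta^-(y,z)$.

On the left, the terms divisible by $z$ are given by Theorem~\ref{thm:Zagier}:
\begin{align*}
H(y,z)&\coloneqq\sum_{a,b\geq0}(-1)^{a+b+1}\zeta(\{2\}^a,3,\{2\}^b)y^{2b+1}z^{2a+2}\\
&=S(y)\bigl(\Theta^+(y,z)-\Theta^+(y,0)\bigr)-S(z)\Theta^-(y,z).
\end{align*}
It remains to see that $X_1(y,0)=S(y)\Theta^+(y,0)$.
The coefficient of $y^{2n+1}$ in $X_1(y,0)$ is $[(e_0e_1)^ne_0]\Phi_{\KZ}$.
Since $\Phi_{\KZ}$ is group-like without linear terms, it pairs to zero with
\[
e_0\sh(e_0e_1)^n=(e_0e_1)^ne_0+2\sum_{a+b=n-1}(e_0e_1)^be_0(e_0e_1)^{a+1}.
\]
Hence $X_1(y,0)=-2H(y,y)$.
Finally, the sums of $\binom{2l}{j}$ over even $j$ and over odd $j$ both equal $4^l/2$.
So $\Theta^+(y,y)-\Theta^-(y,y)=\frac12\Theta^+(y,0)$, and $-2H(y,y)=S(y)\Theta^+(y,0)$.
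\end{proof}

By Theorem~\ref{thm:Drinfeld}, there is $\Gamma\in\GRT_1(\bbC)$ with $\Gamma\circ\Phi_{\KZ}^{(-1)}=\Phi_{\KZ}$.
This element goes back to \cite[Section~6]{Drinfeld} and is known as Deligne's associator.

\begin{corollary}\label{cor:derivations}
Let $G=\Gamma^{(v_r)}\circ\cdots\circ\Gamma^{(v_1)}\in\GRT_1(\bbC)$, whose coefficients are polynomials in $v_1,\dots,v_r\in\bbC$.
For $l_1,\dots,l_r\geq1$, the coefficient of $v_1^{2l_1+1}\cdots v_r^{2l_r+1}$ in $X_G^2$ is congruent to
\[
2^r\gamma_{l_1}\cdots\gamma_{l_r}\,D_{l_r}\cdots D_{l_1}(x^2)\pmod{J^{r+1}}.
\]
\end{corollary}
\begin{proof}
Rescaling by $v$ multiplies a word of length $n+1$ in $X_\Phi$ by $v^n$.
As $X_\Phi$ is odd in $x$, rescaling by $-1$ just changes the sign of $t$.
So \eqref{eq:subst} gives $X_{\Phi_{\KZ}}(X_\Gamma,-t)=X_{\Phi_{\KZ}}(x,t)$.
The series $S$ is invertible under composition, so $X_\Gamma\equiv x\pmod{J^1}$.
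Proposition~\ref{prop:commutator} then gives
\[
S(X_\Gamma)\equiv S(x)+2[S(x),\Theta]\equiv S(x+2[x,\Theta])\pmod{J^2}.
\]
Cancelling $S$ and rescaling, we obtain $X_{\Gamma^{(v)}}\equiv x+2\sum_l\gamma_lv^{2l+1}D_l(x)\pmod{J^2}$.
Consequently, the substitution $T_v\colon x\mapsto X_{\Gamma^{(v)}}$, $t\mapsto t$ satisfies
\[
T_v(W)\equiv W+2\sum_{l\geq1}\gamma_lv^{2l+1}D_l(W)\pmod{J^{n+2}}\qquad(W\in J^n).
\]
By \eqref{eq:subst}, $X_G^2=T_{v_r}\cdots T_{v_1}(x^2)$.
Since $D_l(J^n)\subset J^{n+1}$, extracting the coefficients of $v_1^{2l_1+1},\dots,v_r^{2l_r+1}$ in turn gives the result.
\end{proof}

\section{Explicit formulas for \texorpdfstring{$D_l$}{Dl} and their leading words}
We compute the derivations on a small quotient of the free algebra that retains the Zhao words.
Theorem~\ref{thm:D} is then read off from leading words.

\subsection{Explicit formulas}
Let $\bbZ_{(2)}$ be the ring of rational numbers with odd denominator.
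For odd $j$ we have $\frac1{2l}\binom{2l}{j}=\frac1j\binom{2l-1}{j-1}\in\bbZ_{(2)}$, so $D_l^-$ acts on $\bbZ_{(2)}\langle x,t\rangle$.
So does $D_l^+$, and the factor $4^l/(2l)$ shows that
\begin{equation}\label{eq:divisible}
D_1^+\equiv0\pmod 2,\qquad D_l^+\equiv0\pmod 4\quad(l\geq2).
\end{equation}

We call $(n_0,\dots,n_r)$ the \emph{exponents} of the word $x^{n_0}tx^{n_1}\cdots tx^{n_r}$.
A word is \emph{good} if its exponents are all positive and follow one of the patterns
\[
(\text{even},\dots,\text{even}),\qquad(\text{even},\dots,\text{even},\text{odd},1),
\]
where the second pattern may have no even entries.
All other words are \emph{bad}.
The good words are exactly the words $h\wa$ and $h\wc$, where $h$ is a monomial of the free algebra $R\coloneqq\bbZ_{(2)}\langle\wa,\wb\rangle$.
Thus the quotient of $\bbZ_{(2)}\langle x,t\rangle$ by the span of the bad words is $V\coloneqq R\wa\oplus R\wc$.
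Put
\[
\beta_l\coloneqq\frac{4^l-1}{2l}\sum_{i=0}^{l-1}\binom{2l}{2i+1}\wa^i\wb\wa^{l-1-i}\in R.
\]

\begin{lemma}\label{lem:action}
The derivations $D_l^{\pm}$ induce operators on $V$.
For $P,Q\in R$, these satisfy
\begin{align}
D_l^-(P\wa+Q\wc)&=\bigl((4^l-1)P\wa^l+Q\beta_l\bigr)\wc,\label{eq:minus}\\
D_1^+(P\wa+Q\wc)&=2(P\wb-\wb P)\wa-2\wb Q\wc.\label{eq:plus}
\end{align}
\end{lemma}
\begin{proof}
We have $D_l^{\pm}(x^n)=x^n\varphi_l^{\pm}-\varphi_l^{\pm}x^n$.
So each word in $D_l^{\pm}(w)$ arises from $w$ by splitting one positive exponent $n$ into two exponents with sum $n+2l$.
If the result is good, the new pair is (even, even), (even, odd) or (odd, $1$), and in each case $w$ was good.
Hence the span of the bad words is stable.

The operator $D_l^-$ splits an even exponent into two odd ones.
Applied to $h\wa$, it gives a good word only if the last exponent $n$ is split and the new last exponent is $1$.
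This selects the term $(4^l-1)x^n\cdot x^{2l-1}tx$, and yields $(4^l-1)h\wa^l\wc$.
In $h\wc$, splitting an even exponent produces four odd exponents, and splitting the final $1$ leaves an odd exponent in the third place from the end.
So only the second exponent from the end, an odd number $n$, can be split.
The words of $x^n\varphi_l^-$ have the pattern (even, odd) and survive, while those of $\varphi_l^-x^n$ have the pattern (odd, even) and do not.
This yields $hx\varphi_l^-tx=h\beta_l\wc$ and proves \eqref{eq:minus}.

Next, $\varphi_1^+=2(x^2t+tx^2)$, so $[t,\varphi_1^+]=2(ttx^2-x^2tt)$.
Modulo the words containing $tt$, which are bad, $D_1^+$ is therefore the inner derivation $W\mapsto[W,\varphi_1^+]$.
Words that begin or end with $t$ are also bad, so $D_1^+(W)=2Wtx^2-2\wb W$ in $V$.
Since $h\wa tx^2=h\wb\wa$ and $h\wc tx^2$ is bad, we obtain \eqref{eq:plus}.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:D}}
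The map $\pr$ factors through $V/R\wb\wc$.
Among the finitely many Zhao words with given degrees in $x$ and $t$, we use the lexicographic order with $\wa<\wb$.
A Zhao word of degree $r$ in $t$ can be written as
\[
w=\wb^m\,\wa^{l_1}(\wb\wa^{l_2-1})\cdots(\wb\wa^{l_q-1})\,\wc,\qquad m\geq0,\quad q,l_1,\dots,l_q\geq1,\quad m+q=r,
\]
where $l_q\geq2$ unless $q=l_1=1$.
Put $W\coloneqq D_{l_q}\cdots D_{l_1}(\wa)\in V$.
By \eqref{eq:divisible} and \eqref{eq:minus},
\[
W\equiv\wa^{l_1}\beta_{l_2}\cdots\beta_{l_q}\wc\pmod2.
\]
Moreover, $W\in4R\wa\oplus R\wc$.
For $l_q\geq2$ this follows from the same two formulas, and otherwise $W=D_1(\wa)=3\wa\wc$.

Since $\beta_1=3\wb$, Lemma~\ref{lem:action} shows that $D_1$ preserves $R\wb\wc$, and that in $V/R\wb\wc$ we have
\[
\tfrac12D_1(4P\wa+Q\wc)=4(P\wb-\wb P)\wa+(6P\wa-\wb Q)\wc.
\]
So $\frac12D_1$ preserves the image of $4R\wa\oplus R\wc$, and modulo $2$ it replaces $Q$ by $\wb Q$.
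It follows that $2^{-m}\pr(D_1^mW)$ has coefficients in $\bbZ_{(2)}$ and that
\[
2^{-m}\pr(D_1^mW)\equiv\pr(\wb^m\wa^{l_1}\beta_{l_2}\cdots\beta_{l_q}\wc)\equiv w+(\text{smaller Zhao words})\pmod2.
\]
The second congruence holds because the largest monomial of $\beta_l$ is $\wb\wa^{l-1}$, with the odd coefficient $4^l-1$.
The left-hand side is homogeneous, with the same degrees in $x$ and $t$ as $w$.
As $w$ runs over the Zhao words of these degrees, the coefficients form a square matrix that is unitriangular modulo $2$, and hence invertible over $\bbQ$.
\qed

\section{Proof of Theorem~\ref*{thm:C}}
We first remove the powers of $\zeta^{\cf}(2)$ by a limit, and then apply Corollary~\ref{cor:derivations} and Theorem~\ref{thm:D}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The number of elements in the statement is the coefficient of $q^k$ in
\[
\frac1{1-q^2}\left(1+\frac{q^3}{1-q^2-q^3}\right)=\frac1{1-q^2-q^3},
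\]
which is $d_k$.
By Theorem~\ref{thm:Hirose}, we only have to rule out a nontrivial rational relation
\[
\sum_{0\leq n\leq k/2}\zeta^{\cf}(2)^n\sum_{\bk\in\IZ_{k-2n}}b_{\bk}\zeta^{\cf}_{\calS}(\bk)=0.
\]
Given one, take the least $n$ for which the inner sum has a nonzero coefficient.

Let $G\in\GRT_1(\bbC)$ and $s\in\bbC^\times$.
By Theorems~\ref{thm:Drinfeld} and~\ref{thm:Furusho}, we may evaluate the relation at $G\circ\Phi_{\KZ}^{(s)}$.
Since $G$ has no linear or quadratic terms, $\zeta^{\cf}(2)$ takes the value $\zeta(2)s^2$.
Divide by $s^{2n}$ and let $s\to0$.
Then $G\circ\Phi_{\KZ}^{(s)}$ tends to $G$ coefficientwise, and we find
\[
\sum_{\bk\in\IZ_{k-2n}}b_{\bk}\langle\zeta^{\cf}_{\calS}(\bk),G\rangle=0\qquad\text{for all }G\in\GRT_1(\bbC).
\]
If $k=2n$, this says $b_{\varnothing}=0$, contrary to the choice of $n$.
Otherwise, by \eqref{eq:square}, the nonzero linear form
\[
\Lambda(W)\coloneqq\sum_{\bk\in\IZ_{k-2n}}(-1)^{\dep(\bk)}b_{\bk}\,[\code(\bk)]W
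\]
kills every $X_G^2$.
It involves only Zhao words.
Let $r$ be the largest degree in $t$ of a word on which $\Lambda$ is nonzero.
Then $\Lambda(J^{r+1})=0$, so Corollary~\ref{cor:derivations} gives $\Lambda(D_{l_r}\cdots D_{l_1}(x^2))=0$ for all $l_1,\dots,l_r\geq1$.
By Theorem~\ref{thm:D}, $\Lambda$ kills every Zhao word of degree $r$ in $t$.
This contradicts the choice of $r$.
\end{proof}

\section{Proof of Theorems~\ref*{thm:A} and~\ref*{thm:B}}
Both theorems are obtained by evaluating Theorem~\ref{thm:C} at an associator.
For Theorem~\ref{thm:B}, apply the surjection $\langle\cdot,\Phi_{\KZ}\rangle\colon\calZ^{\cf}_k\to\calZ_k$.
For Theorem~\ref{thm:A} we need the following known facts.
The two displayed formulas are collected in \cite[Section~2.1]{Rosen}, with the opposite order of summation; the first is credited there to Yasuda.

\begin{theorem}[\"Unver \cite{Unver}, Chatzistamatiou \cite{Chatzistamatiou}, Jarossay \cite{Jarossay}]\label{thm:padic}
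For a prime $p$, Deligne's $p$-adic associator $\Phi_p$ lies in $\GRT_1(\bbQ_p)$.
The numbers $\zeta_p(\bk)\coloneqq(-1)^{\dep(\bk)}[\overleftarrow{\sfw(\bk)}]\Phi_p$ satisfy
\[
\zeta_p(\bk)\in\sum_{j\geq0}\frac{p^j}{(|\bk|+j)!}\bbZ_p
\]
and, for $\bk=(k_1,\dots,k_r)$,
\begin{align*}
\zeta_{<p}(\bk)=\sum_{i=0}^r&(-1)^{k_{i+1}+\cdots+k_r}\zeta_p(k_1,\dots,k_i)\\
&\times\sum_{j_{i+1},\dots,j_r\geq0}\left(\prod_{n=i+1}^r\binom{k_n+j_n-1}{j_n}p^{j_n}\right)\zeta_p(k_r+j_r,\dots,k_{i+1}+j_{i+1}).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $p>k+1$.
For $0\leq m\leq k$ and $j\geq1$, the number $m!$ is prime to $p$, and the $p$-adic valuation of $(m+j)!$ is at most $(m+j-1)/(p-1)<j$.
So in weight $k$, all terms of the series in Theorem~\ref{thm:padic} lie in $\bbZ_p$, and those with some $j_n>0$ lie in $p\bbZ_p$.
This gives the congruence of Akagi, Hirose and Yasuda,
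\[
\zeta_{<p}(\bk)\equiv\langle\zeta^{\cf}_{\calS}(\bk),\Phi_p\rangle\pmod{p\bbZ_p}\qquad(|\bk|=k).
\]
By Theorem~\ref{thm:C}, there are $c_{\bk,\bl}\in\bbQ$ such that $\zeta^{\cf}_{\calS}(\bk)-\sum_{\bl\in\IZ_k}c_{\bk,\bl}\zeta^{\cf}_{\calS}(\bl)$ is a multiple of $\zeta^{\cf}(2)$.
Evaluation at $\Phi_p\in\GRT_1(\bbQ_p)$ kills $\zeta^{\cf}(2)$.
Hence $\zeta_{<p}(\bk)\equiv\sum_{\bl}c_{\bk,\bl}\zeta_{<p}(\bl)\pmod p$ for all large $p$, that is, $\zeta_{\calA}(\bk)=\sum_{\bl\in\IZ_k}c_{\bk,\bl}\zeta_{\calA}(\bl)$.
\end{proof}

\subsection*{Use of AI}
The arguments and the text of this paper were produced by Claude (Anthropic).

\end{document}
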